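\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Indiff}{Indiff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\ci}{\chi_{\inf}}
\newcommand{\cs}{\chi_{\sup}}
\newcommand{\lc}{\underline\chi}
\newcommand{\uc}{\overline\chi}
\newcommand{\bd}{\mathbf d}
\newcommand{\e}{\varepsilon}
\newcommand{\hI}{\widehat I}
\newcommand{\hY}{\widehat Y}

\begin{document}

\title[Irregular Lyapunov spectrum]{The exact irregular Lyapunov spectrum for multimodal maps}
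\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff dimension of sets of points with prescribed lower and upper Lyapunov exponents for generalized multimodal maps. In the Lyapunov hyperbolic case the formula involves the critical orbits as well as the geometric pressure. This answers a question of Gelfert, Przytycki and Rams in the negative. We also compute the dimension of the set of points with exponent zero.
\end{abstract}

\subjclass[2020]{37D25, 37D35, 37C45, 37E05, 28A78}
\maketitle
\tableofcontents

\section{Introduction}

This paper continues the study of the Lyapunov spectrum of multimodal maps by Gelfert, Przytycki and Rams \cite{GPR}. For such a map $f$, acting on its maximal invariant set $K$, let
\[
\cL(\alpha,\beta):=\{x\in K\colon \lc(x)=\alpha,\ \uc(x)=\beta\}
\]
be the set of points with lower Lyapunov exponent $\alpha$ and upper Lyapunov exponent $\beta$. For non-exceptional maps, \cite[Theorem 1]{GPR} gives
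\begin{equation}\label{old}
\min\{F(\alpha),F(\beta)\}\le\dH\cL(\alpha,\beta)\le\max\Big\{0,\max_{\alpha\le q\le\beta}F(q)\Big\},
\end{equation}
where $F$ is a Legendre-like transform of the geometric pressure. For uniformly expanding maps the left inequality is an equality, and it is asked in \cite{GPR} whether this is so in general. For the exponent $0$ only a lower bound is obtained there; see also the survey \cite{Pr18}.

We compute $\dH\cL(\alpha,\beta)$ in the whole range covered by \eqref{old}, and we allow exceptional maps. The answer to the question is negative, for the following reason. An orbit that passes at distance $e^{-a}$ from a critical point of order $d$ loses $(d-1)a$ in the logarithm of its derivative in a single step. It can later return to the large scale, and the whole excursion shrinks the set of its followers only by a factor of about $e^{-a}$. In terms of dimension, this can be a cheaper way to lower the exponent than a long stretch of weak expansion.

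We use no conformal measures for our dimension formulas. The upper bounds come from counting intervals of monotonicity, and the lower bounds from concatenating inverse branches. The main new estimate is a lower bound for derivatives along arbitrary orbits, valid for any number of critical points (Proposition~\ref{key}).

The regular part of the spectrum was studied earlier by Iommi and Todd \cite{IT}. Parabolic maps without critical points were treated in \cite{GR}, and rational maps in \cite{GPR1,GPRR}. Our setting is that of Przytycki and Rivera-Letelier \cite{PRL}.

\subsection{Generalized multimodal maps}

Let $U\subset\R$ be a bounded open set and let $f$ be a real $C^2$ function on a neighborhood of $\overline U$. Its set $\Crit$ of critical points is finite, and each $c\in\Crit$ is non-flat of some order $d(c)\ge2$. In particular $|f'(x)|$ is comparable to $|x-c|^{d(c)-1}$ near $c$. We put
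\[
\bd:=\prod_{c\in\Crit}d(c),
\]
with $\bd=1$ if $\Crit=\emptyset$. Let $\hI\subset U$ be a finite union of disjoint compact intervals and let $K$ be the set of points whose orbits stay in $\hI$. Throughout the paper we assume the following.
\begin{itemize}
\item $K$ contains the \emph{singular set} $S:=\Crit\cup\,\partial\hI$, and $f|_K$ is topologically transitive and has positive entropy.
\item \emph{Bounded distortion.} There is $\delta>0$ such that for every $\e>0$ the distortion of $f^n$ on an interval $J$ is at most $C(\e)$ whenever $J$ meets $K$, $|f^n(J)|\le\delta$, and $f^n$ maps an interval containing $J$ diffeomorphically onto the $\e$-scaled neighborhood of $f^n(J)$.
\item \emph{Weak isolation.} $K$ has a neighborhood $U'\subset U$ such that all periodic orbits contained in $U'$ lie in $K$.
\end{itemize}
In the notation of \cite{GPR,PRL}, $(f,K)\in\mathscr A_+^{\rm BD}$ is weakly isolated. Indifferent periodic orbits are allowed.

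The map is \emph{exceptional} if there is a nonempty finite forward invariant set $\Sigma\subset K$ such that every point of $(f|_K)^{-1}(\Sigma)\setminus\Sigma$ is critical or is a point where $f|_K$ is not open.

\subsection{Lyapunov exponents and pressure}

Write $\Phi_x(n):=\log|(f^n)'(x)|$. Then $\lc(x)$ and $\uc(x)$ are the lower and upper limits of $\Phi_x(n)/n$. We put $\cL(\alpha):=\cL(\alpha,\alpha)$.

Let $\mathcal M_+$ be the set of ergodic probability measures on $K$ with positive entropy $h(\mu)$. By Ruelle's inequality, $\chi(\mu):=\int\log|f'|\,d\mu\ge h(\mu)$ for these measures. Let $\ci$ and $\cs$ be the infimum and the supremum of $\chi$ on $\mathcal M_+$, and put
\[
P(t):=\sup_{\mu\in\mathcal M_+}\big(h(\mu)-t\chi(\mu)\big),\qquad
H(q):=\inf_{t\in\R}\big(P(t)+tq\big),\qquad F(q):=\frac{H(q)}q .
\]
For non-exceptional maps, $P$, $\ci$ and $\cs$ do not change if all invariant measures are admitted \cite[\S3.4]{GPR}, so $F$ is the function in \eqref{old}. For exceptional maps, $P$ is a hidden pressure in the spirit of \cite{MS,GPRR}.

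The graph of $H$ over $[\ci,\cs]$ is the upper boundary of the closed convex hull of the points $(\chi(\mu),h(\mu))$. So on this interval $H$ is concave and continuous, $0\le H(q)\le q$, and $H$ is positive in the interior. Let $t_0:=\sup_{q>0}F(q)\le1$ be the first zero of $P$. If $\ci=0$, then $F$ is non-increasing and we put $F(0):=t_0$.

\subsection{Loops and the cost of a drop}\label{ss:loops}

Fix a hyperbolic repelling periodic point $p\in K$ whose orbit misses $\bigcup_{n\ge0}f^n(S)$. Fix a sufficiently small $r_0>0$, and let $Y:=B(p,r_0)$ and $\hY:=B(p,2r_0)$. The results hold for any such choice.

A \emph{branch of order $n$ over} an open interval $J$ is an open interval $W$ such that $f^j(W)\subset\hI\setminus S$ for $0\le j<n$ and $f^n(W)=J$. A \emph{loop} $w$ is a branch $W\subset Y$ over $\hY$, together with its order $\tau(w)$. It contains a unique fixed point $p_w$ of $f^{\tau(w)}$. We write $\Phi_w:=\Phi_{p_w}$ and define the \emph{expansion}, the \emph{drop} and the \emph{excess} of $w$ by
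\begin{gather*}
\ell(w):=\Phi_w(\tau(w)),\\
D_\alpha(w):=\max_{0\le k\le\tau(w)}\big(\alpha k-\Phi_w(k)\big),\qquad
E_\beta(w):=\max_{0\le k\le\tau(w)}\big(\Phi_w(k)-\beta k\big).
\end{gather*}
For $\alpha\le q\le\beta$, let $\kappa(q)=\kappa_{\alpha,\beta}(q)\in[0,\infty]$ be the infimum of $\liminf_i\ell(w_i)/N_i$ over all sequences of loops $w_i$ and numbers $N_i\to\infty$ with
\begin{equation}\label{adm}
\lim_{i\to\infty}\frac{D_\alpha(w_i)}{N_i}=q-\alpha,\qquad
\limsup_{i\to\infty}\frac{E_\beta(w_i)}{N_i}\le\beta-q .
\end{equation}
Condition \eqref{adm} says that $w_i$, run after $N_i$ iterates of exponent $q$, brings the average exponent down to $\alpha$ without raising it above $\beta$. Note that $\kappa(\alpha)=0$, and that $\kappa$ involves single orbits and no counting. For $d>1$ we set
\[
G(\alpha,\beta):=\sup_q\frac{H(q)}{q+\kappa_{\alpha,\beta}(q)},\qquad
G_d(\alpha,\beta):=\sup_q\frac{(d-1)H(q)}{dq-\alpha}.
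\]
Both suprema are over $q\in[\alpha,\beta]\cap[\ci,\cs]$, and $\sup\emptyset=0$. Thus $G_d$ corresponds to the cost $\kappa(q)=(q-\alpha)/(d-1)$.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $\alpha\le\beta$ be real numbers with $\beta\in[\ci,\cs]$.
\begin{enumerate}
\item If $\ci>0$, then
\[
\dH\cL(\alpha,\beta)=\min\{F(\beta),G(\alpha,\beta)\}.
\]
\item If $\ci=0$, $\alpha\ge0$ and $\beta>0$, then $\dH\cL(\alpha,\beta)=F(\beta)$.
\item If $\ci=0$, then $\dH\cL(0)=\dH K$.
\end{enumerate}
Moreover, $\dH\{x\in K\colon\uc(x)\notin[\ci,\cs]\}=0$.
\end{theorem}

For non-exceptional maps without indifferent orbits, the bound by $F(\beta)$, and hence item (2), is stated in \cite[Theorem 2]{GPR}. We prove it independently. Item (3) completes the inequality $\dH\cL(0)\ge t_0$ of \cite{GPR}.

The function $G$ is explicit when the critical values are Lyapunov regular.

\begin{theorem}\label{T2}
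Assume that $K=\hI$, $\ci>0$, $\Crit\ne\emptyset$, and that $K$ contains no indifferent periodic orbit. Assume that for each $c\in\Crit$ the Lyapunov exponent $\chi_c$ of $f(c)$ exists and is finite. Then $\chi_c\ge d(c)\ci$. For $\beta\in[\ci,\cs]$ and $\alpha\le\beta$ we have
\[
\dH\cL(\alpha,\beta)=\min\Big\{F(\beta),\ \max_{c\in\Crit}G_{d(c)}(\alpha,q_c)\Big\},
\]
where
\[
q_c:=\frac{(d(c)-1)\beta+\Gamma_c\,\alpha}{d(c)-1+\Gamma_c},\qquad
\Gamma_c:=\max\Big\{0,1-\frac{d(c)\beta}{\chi_c}\Big\}.
\]
\end{theorem}

By \cite{AM}, this applies to the attracting cycle of intervals of almost every non-regular real quadratic map.

\begin{example}
The exceptional map $x^2-2$ on $[-2,2]$ has $P(t)=(1-t)\log2$ and $\chi_c=2\log 2$. Hence $\dH\cL(\alpha,\log2)=\log2/(2\log2-\alpha)$ for all $\alpha\le\log2$.
\end{example}

The next result answers the question of \cite{GPR} for $C^3$ maps.

\begin{theorem}\label{T3}
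Let $f$ be non-exceptional and of class $C^3$. The equality
\[
\dH\cL(\alpha,\beta)=\min\{F(\alpha),F(\beta)\}
\]
holds for all $\ci\le\alpha\le\beta\le\cs$ with $\beta>0$ if and only if $\ci=0$ or $\Crit=\emptyset$.
\end{theorem}

For negative exponents no assumption on the critical orbits is needed.

\begin{theorem}\label{T4}
For $\alpha<0$ and $\beta\le\infty$,
\begin{equation}\label{neg}
\dH\{x\in K\colon\lc(x)\le\alpha,\ \uc(x)\le\beta\}\le G_{\bd}(\alpha,\beta),
\end{equation}
where $G_1:=0$. In particular $\dH\{\lc<0\}\le(1-1/\bd)\,t_0$. If $\ci>0$ and there is exactly one critical point, of order $d$, then for all $\alpha<0$
\[
\dH\{\lc=\alpha\}=G_d(\alpha,\infty)\quad\text{and}\quad\dH\{\lc<0\}=(1-1/d)\,t_0 .
\]
\end{theorem}

For a Collet--Eckmann quadratic map the last dimension is $1/2$. Theorem~\ref{T4} also shows that $\lc\ge0$ Lebesgue almost everywhere on $K$. This was proved for unicritical polynomials in \cite{LPS}, and recently for all $S$-unimodal maps without periodic attractors in \cite{Ar}.

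\begin{remark}
One range is left open. If $\ci=0$ and $\alpha<0<\beta$, we obtain the upper bound $\min\{F(\beta),G_{\bd}(\alpha,\beta)\}$ but no exact formula. This range is excluded in \cite[Theorem 1]{GPR}.
\end{remark}

\begin{remark}
Put $\alpha^\sharp=\beta/(1+(\beta-\alpha)/\cs)$. For $K=\hI$, Theorems 2 and 3 of \cite{GPR}, in the arXiv version of June 2014, assert that $\dH\cL(\alpha,\beta)\le\max\{0,F(\alpha^\sharp)\}$ and that $\cL(\alpha,\beta)=\emptyset$ if $\alpha^\sharp<\ci$. Negative $\alpha$ are allowed there, and in that generality the two assertions cannot hold. Indeed, take a non-exceptional map as in Theorem~\ref{T2} and $\chi_c/d(c)<\beta<\cs$. Then $\cL(\alpha,\beta)$ has positive dimension for every real $\alpha\le\beta$, whereas $\alpha^\sharp\to0$ as $\alpha\to-\infty$.

The difficulty appears to lie in \cite[Proposition 6.5]{GPR}: after a close approach to a critical point, a pull-back can be much shorter than $|(f^n)'(x)|^{-1}$, even at a hyperbolic time. We do not use these statements.
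\end{remark}

Theorem~\ref{T1} and inequality \eqref{neg} are proved in Section~\ref{s:main}. The remaining statements are proved in Section~\ref{s:crit}.

\section{Tools}

We write $C$ for constants. In estimates concerning a set of points, $o(n)$ is uniform: for every $\e>0$ it is bounded by $\e n+C(\e)$ on the whole set.

\subsection{Topological properties}

We use the following facts from \cite{PRL}. They are recalled in \cite[\S\S1.2, 2.4, 3.3]{GPR}.
\begin{itemize}
\item[(K1)] $f(K)=K$ and $K$ has no isolated points. It contains infinitely many hyperbolic repelling periodic orbits. The remaining periodic points in $K$ are indifferent. They form a finite set $\Indiff$, and each is accumulated by $K$ from one side only.
\item[(K2)] \emph{Weak exactness.} There is $N_0$ such that every nonempty open subset $V$ of $K$ satisfies $\bigcup_{j<N_0}f^{n+j}(V)=K$ for some $n$.
\item[(K3)] \emph{Backward shrinking.} For every $\e>0$ there is $\delta>0$ with the following property. If an open interval $T$ meets $K$, misses $\Indiff$ and has length at most $\delta$, then all components of $f^{-n}(T)$ meeting $K$ have length at most $\e$. These lengths tend to $0$ as $n\to\infty$, uniformly in $T$.
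\end{itemize}
No critical point is periodic. Hence orbits visit a sufficiently small neighborhood of $\Crit$ with arbitrarily small frequency, uniformly in the orbit.

The next lemma is a form of the telescope argument of \cite{Pr90}.

\begin{lemma}\label{tel}
Fix a sequence $\theta_m\to0$. If an interval $J$ satisfies $|f^j(J)|\le\theta_{n-j}$ for $0\le j<n$, then
\[
\Phi_y(k)\le\log\big(|f^k(J)|/|J|\big)+o(n)\qquad\text{for all }y\in\overline J,\ 0\le k\le n .
\]
\end{lemma}

\begin{proof}
By non-flatness, $|f'(y)|\,|J|\le C|f(J)|$ for every interval $J\subset U$ and $y\in\overline J$. Given $\e>0$, take a neighborhood $V$ of $\Crit$ which is visited with frequency below $\e/\log C$. If $y\notin V$ and $J$ is short enough, then $C$ may be replaced by $e^\e$. Apart from a bounded number of them, the intervals $f^j(J)$ are short enough. Multiply these inequalities along the orbit.
\end{proof}

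\subsection{Cylinders and good times}

An \emph{$n$-cylinder} is a component of the set $\bigcap_{j<n}f^{-j}(\hI\setminus S)$. It is an open interval with endpoints in $K$, and $f^n$ is a diffeomorphism on it. It is determined by its \emph{itinerary}, the sequence of $1$-cylinders it visits.

The maximal length of $n$-cylinders tends to $0$. Otherwise some open interval would lie in cylinders of all orders. It would then lie in $K$ and never meet $S$ under iteration, contrary to (K2).

Let $K'$ be the set of points of $K$ whose orbits miss $S$. Let $K^*\subset K'$ be the set of points whose orbits miss $\bigcup_{n\ge0}f^n(S)$. The set $K\setminus K^*$ is countable. For $x\in K'$ let $Z_n(x)$ be the $n$-cylinder containing $x$. Put
\[
a(y):=\max\{0,-\log\dist(y,\Crit)\},\qquad
\Theta_k(x):=\max_{0\le j<k}\big(\Phi_x(j)+a(f^j(x))\big),
\]
with $a\equiv0$ if $\Crit=\emptyset$. Clearly $\Theta_k(x)\ge\Phi_x(j)-C$ for $j\le k$.

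For each $j<k$, one of the two components $J$ of $Z_k(x)\setminus\{x\}$ satisfies $|f^j(J)|\le Ce^{-a(f^j(x))}$. So Lemma~\ref{tel} gives
\begin{equation}\label{bdry}
\dist(x,\partial Z_k(x))\le\exp\big(-\Theta_k(x)+o(k)\big).
\end{equation}

For small $r>0$, call $n\ge1$ an \emph{$r$-good time} for $x\in K'$ if $f^n(Z_n(x))\supset B(f^n(x),r)$. In that case $n-j$ is $r$-good for $f^j(x)$ for each $j<n$. Hence all the maps $f^j$, $j\le n$, have uniformly bounded distortion on the branch over $B(f^n(x),r/2)$ which contains $x$.

The following lemma is a variant of Hofbauer's estimate for the Markov diagram \cite{Ho} and of the pull-back construction in \cite[\S3.7]{GPR}.

\begin{lemma}\label{bad}
Let $\e>0$ and let $r$ be small enough. For $0\le n<k$, the points of $K'$ with no $r$-good time in $(n,k)$ have at most $Ck\,e^{\e(k-n)}$ different itineraries on $[n,k)$.
\end{lemma}

\begin{proof}
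Call an $m$-cylinder \emph{singular} if it has an endpoint $s\in S$. It is then determined by $m$, $s$ and a side of $s$. Fix a large $N$.

Suppose that $i+1$ is not $r$-good for $x$. Then $Z_{i+1}(x)$ has an endpoint $e$ with $|f^{i+1}(e)-f^{i+1}(x)|<r$, and $s=f^j(e)\in S$ for some $j\le i$. Thus $f^j(x)$ lies in a singular $(i+1-j)$-cylinder with endpoint $s$. If $i+1-j<N$, only finitely many such cylinders can occur, and $f^{i+1-j}$ is injective on their closures. For small $r$, the point $f^j(x)$ is then so close to $s$ that it lies in a singular $N$-cylinder.

Therefore $[n,k-2]$ is covered by integer intervals $[j,j+m)$ with $m\ge N$ such that $f^j(x)$ lies in a singular $m$-cylinder. A minimal subcover has multiplicity at most two, so it has at most $2(k-n)/N+2$ members. The itinerary on $[n,k)$ is determined by its last symbol, the left endpoints of these members, and a point of $S$ with a side for each member. The first left endpoint takes at most $k$ values and the others lie in $[n,k)$. For large $N$ the remaining data take at most $Ce^{\e(k-n)}$ values.
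\end{proof}

\section{A lower bound for derivatives}

For one critical point, related estimates are known; see \cite{NS,LPS}.

\begin{proposition}\label{key}
For $x\in K'$ and $k\ge1$,
\begin{equation}\label{keyineq}
\Phi_x(k)\ge-(\bd-1)\,\Theta_k(x)-o(k).
\end{equation}
Moreover, for each fixed $r>0$, the map $f^k$ sends a ball about $x$ of radius $\exp(-\Theta_k(x)-o(k))$ into $B(f^k(x),r)$.
\end{proposition}

\begin{proof}
Fix $\e>0$. Choose $A_0$ with $A_0^{-1}\le|f'(y)|/|y-c|^{d(c)-1}\le A_0$ near each $c\in\Crit$. For a small $\eta>0$ and $y\in K$ put
\[
\lambda(y):=\begin{cases}2^{d(c)+1}A_0\,|y-c|^{d(c)-1}&\text{if }|y-c|<\eta\text{ for some }c\in\Crit,\\ e^\e|f'(y)|&\text{otherwise.}\end{cases}
\]
We take $\eta$ so small that $\Lambda_j(x):=\prod_{i<j}\lambda(f^i(x))$ satisfies
\begin{equation}\label{Lam}
|(f^j)'(x)|\le\Lambda_j(x)\le Ce^{2\e j}|(f^j)'(x)| .
\end{equation}
Next take $\bar\rho<\min\{1,\eta,r\}$ so small that $K$ cannot be covered by $N_0$ intervals of length $4\bar\rho$, and that $|f'|\le\lambda(y)$ on $B(y,\rho)$ whenever $y\in K$ and $\rho\le\min\{\bar\rho,\dist(y,\Crit)\}$.

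A \emph{chain} is a sequence of closed balls $B_j=\overline B(y_j,\rho_j)$, $0\le j\le n$, with $y_j\in K$ and $0<\rho_j\le\bar\rho$, in which each index $j<n$ is declared to be of one of two types:
\begin{itemize}
\item \emph{regular}: $\rho_j\le\dist(y_j,\Crit)$, $y_{j+1}=f(y_j)$ and $\rho_{j+1}\ge\lambda(y_j)\rho_j$;
\item \emph{critical at $c$}: $|y_j-c|\le\rho_j$ and $\rho_{j+1}\ge|y_{j+1}-f(c)|+A_0(2\rho_j)^{d(c)}$.
\end{itemize}
At a critical index we have $B_j\subset\overline B(c,2\rho_j)$ and $f(\overline B(c,2\rho_j))\subset B_{j+1}$. Thus always $f(B_j)\subset B_{j+1}$. By the definition of $\lambda$, a regular index with $\rho_j=\dist(y_j,\Crit)$ may be redeclared critical.

\begin{claim}
There is $c_0>0$ such that every chain satisfies $\rho_n\ge c_0\,\rho_0^{\bd}$.
\end{claim}

First consider chains in which some $\rho_j$ equals $\bar\rho$. By (K2) and compactness, $K\cap B_j$ reaches diameter greater than $2\bar\rho$ within a bounded time. So $n-j$ is bounded. Also $\rho_{i+1}\ge C^{-1}\rho_i^{\bd}$ at every step. Hence $\rho_n\ge c_0$ for some constant $c_0>0$, and the claim holds for these chains.

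For the other chains we use induction on $n$ and, for fixed $n$, on the number of regular indices.

Suppose that two indices $j<j'$ are critical at the same $c$. Then $f^{j'-j}$ maps $\overline B(c,2\rho_j)$ into $\overline B(c,2\rho_{j'})$. If $\rho_{j'}\le\rho_j$, all images of $K\cap\overline B(c,2\rho_j)$ would have diameter at most $4\bar\rho$, contrary to (K2). So $\rho_j<\rho_{j'}$. Deleting $B_{j+1},\dots,B_{j'}$ therefore leaves a shorter chain with the same first and last balls, and induction applies.

Suppose now that each critical point is used at most once. Let $e_j\le\bd$ be the product of the orders of the critical points used at indices smaller than $j$. For $s\ge1$ replace every $\rho_j$ by $s^{e_j}\rho_j$. This preserves all the defining conditions, except possibly $\rho_j\le\bar\rho$ and, at regular indices, $\rho_j\le\dist(y_j,\Crit)$. Increase $s$ until one of these becomes an equality. The resulting chain either has a radius $\bar\rho$ or, after redeclaring, has fewer regular indices. Hence $s^{e_n}\rho_n\ge c_0(s\rho_0)^{\bd}$. Since $e_n\le\bd$, the claim follows.

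Finally let $\rho_0:=C_1^{-1}\exp(-\Theta_k(x)-2\e k)$ and $\rho_j:=\rho_0\Lambda_j(x)$. For a large constant $C_1$, inequality \eqref{Lam} shows that the balls $\overline B(f^j(x),\rho_j)$, $0\le j\le k$, form a chain with all indices regular. This proves the second assertion. The claim gives $\Lambda_k(x)\ge c_0\rho_0^{\bd-1}$, and \eqref{keyineq} follows from \eqref{Lam} since $\e$ is arbitrary.
\end{proof}

\section{Preliminary constructions}

Fix $r_1>0$ so small that (K3) applies to intervals of length $4r_1$ and their pull-backs meeting $K$ have closures in $U'$. We also require that each indifferent point borders a component of $\R\setminus K$ longer than $r_1$.

The number $r_0<r_1$ of Subsection~\ref{ss:loops} is taken so small that bounded distortion applies to $\hY$, that $\hY$ misses $\Indiff$ and lies in the cylinder of $p$ of order its period, and that the inverse branch fixing $p$ contracts $\hY$.

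\subsection{Closing at good times}

For a loop $w=(W,\tau)$ let $g_w\colon\hY\to W$ be the inverse of $f^\tau$. The concatenation $ww'$ is the loop with inverse $g_w\circ g_{w'}$. Distinct loops of the same order lie in distinct cylinders. By bounded distortion there is $C_0>0$ such that
\begin{equation}\label{C0}
|\Phi_x(k)-\Phi_w(k)|\le C_0\qquad\text{for all }x\in g_w(Y),\ 0\le k\le\tau(w).
\end{equation}
Moreover, $\tau(w)$ is an $r_0$-good time for $p_w$ and $\dist(p_w,\partial W)\ge C^{-1}e^{-\ell(w)}$.

Call an open interval $A$ \emph{accessible} if $Y$ contains a branch over a neighborhood of $\overline A$. We fix such a branch and denote its order by $m(A)$. The interval $Y$ itself is accessible.

\begin{lemma}\label{acc}
\begin{enumerate}
\item For each $\rho>0$ there are finitely many branches over $\hY$, each relatively compact in its cylinder, such that every ball $B(y,\rho)$ with $y\in K$ contains one of them.
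\item $K^*$ is covered by countably many accessible intervals.
\item For each $r$ there are finitely many accessible intervals with the following property. For every $x\in K^*$ and every sufficiently large $r$-good time $n$ of $x$, the point $f^n(x)$ lies in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K2), each $x\in K^*$ has preimages in every nonempty open subset of $K$, and these preimages lie in $K'$. So a small neighborhood of $x$ has a branch near any prescribed point of $K$. This gives (2). For $x=p$, compose with the contracting inverse branch at $p$ and use compactness to get (1).

For (3), cover $K$ by finitely many open intervals of length less than $r/2$. Let $A$ be one of them which contains $f^n(x)$. Then $Z_n(x)$ contains a branch over a neighborhood of $\overline A$. For large $n$ the cylinder $Z_n(x)$ lies in an accessible interval, so $A$ is accessible.
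\end{proof}

Since $p$ is not isolated in $K$, item (1) gives two disjoint loops $u,u'$. We fix the loops $v:=uu'$ and $v':=u'u$, which are distinct and have the same order.

\begin{lemma}\label{close}
Let $A$ be accessible, $m=m(A)$, and let $n\ge C(A,r)$ be an $r$-good time for $x\in A\cap K'$. Then there is a loop $w$ with $f^m(p_w)\in Z_n(x)$, $\tau(w)=n+O(1)$, and
\[
\Phi_w(k)=\Phi_x(\bar k)+O(1)\qquad\text{for }0\le k\le\tau(w),
\]
where $\bar k$ is the point of $[0,n]$ nearest to $k-m$. The constants depend only on $A$ and $r$.
\end{lemma}

\begin{proof}
Take a branch over $\hY$ inside $B(f^n(x),r/2)$ from Lemma~\ref{acc}(1). Pull it back to $Z_n(x)$, and then to $Y$ by the branch attached to $A$. The boundedly many added iterates stay at a definite distance from $\Crit$. The other iterates are controlled by bounded distortion.
\end{proof}

\subsection{Counting loops}

Item (2) below is a version of Katok's approximation theorem \cite{Ka}.

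\begin{lemma}\label{count}
\begin{enumerate}
\item Every loop satisfies $\ci\tau(w)-C\le\ell(w)\le\cs\tau(w)+C$. For each $t\in\R$ we have $\sum_{\tau(w)=n}e^{-t\ell(w)}\le C(t)\,e^{nP(t)}$.
\item Let $q\in[\ci,\cs]$ and $\e>0$. For some arbitrarily large $n$ there are at least $e^{n(H(q)-\e)}$ loops of order $n$ with $|\ell(w)-qn|\le\e n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A family of at least two loops of order $n$ embeds a full shift in $(K,f^n)$. A Bernoulli measure with positive weights $\pi_w$ yields $\mu\in\mathcal M_+$ with
\[
nh(\mu)=-\sum\pi_w\log\pi_w,\qquad\Big|n\chi(\mu)-\sum\pi_w\ell(w)\Big|\le C_0 .
\]
For the first assertion use the family $\{wv,wv'\}$. For the second use all the loops $wv,wv'$ with $\tau(w)=n$, with weights proportional to $e^{-t\ell}$.

(2) Concatenation and \eqref{C0} allow us to pass to convex combinations. So it suffices to prove the statement with $(\chi(\mu),h(\mu))$, $\mu\in\mathcal M_+$, in place of $(q,H(q))$.

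Such a measure has no atoms, so $\mu(A)>0$ for some accessible $A$. The partition into $1$-cylinders is generating. Take $r$ as in Lemma~\ref{bad} for the exponent $h(\mu)/2$. By invariance and the Shannon--McMillan--Breiman theorem, the measure of the set of points with no $r$-good time in $(k/2,k)$ tends to $0$.

By that theorem and Birkhoff's, for large $k$ there are therefore $n\in(k/2,k)$ and a subset of $A$ of measure at least $\mu(A)/2k$ on which $n$ is $r$-good, $|\Phi_x(n)-n\chi(\mu)|\le\e n/2$, and $\mu(Z_n(x))\le e^{-n(h(\mu)-\e/2)}$. Apply Lemma~\ref{close} to one point in each $n$-cylinder meeting this subset. The resulting loops are distinct, and a definite proportion of them have the same order.
\end{proof}

\subsection{Closing across critical points}

Let $\Delta$ be the finite set of points $y\in K$ for which $(y-r_1,y)$ or $(y,y+r_1)$ misses $K$. It contains $\Indiff$. It is disjoint from $K'$, since a point of $K'$ is accumulated from both sides by endpoints of cylinders.

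For $0<b<r_1$, call $n$ a \emph{$b$-inner time} for $x\in K$ if $\dist(f^n(x),\Delta)\ge b$. Let $T$ be the component of $B(f^n(x),r_1)\setminus\Indiff$ containing $f^n(x)$, and let $T_n(x)$ be the component of $f^{-n}(T)$ containing $x$.

The treatment of gaps below follows \cite[\S5]{GPR}. Compare also the uniform scale lemma of \cite{CRT}.

\begin{lemma}\label{across}
Let $A$ be accessible and $b$ be fixed. Let $n$ be a sufficiently large $b$-inner time for $x\in A\cap K$, and put $a:=-\log|T_n(x)|$. Then there is a loop $w$ with $f^{m(A)}(p_w)\in T_n(x)$ and
\[
\tau(w)=n+O(\log n),\qquad\ell(w)=a+o(n),\qquad\max_{k\le\tau(w)}\Phi_w(k)\le a+o(n).
\]
Moreover,
\begin{equation}\label{rates}
\ci n-o(n)\le a\le\cs n+o(n),\qquad\Phi_x(n)\le a+o(n),
\end{equation}
and for $x\in K'$
\begin{equation}\label{Thetalow}
\Theta_n(x)\ge\ci n-o(n).
\end{equation}
If $K=\hI$ and $\Indiff=\emptyset$, all this holds for every large $n$.
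\end{lemma}

\begin{proof}
The endpoints of $T_n(x)$ are mapped to $\partial T$. So $f^n(T_n(x))$ contains a component of $T\setminus\{f^n(x)\}$. At a $b$-inner time both components meet $K$. By compactness they contain balls of a definite radius centered in $K$. If $K=\hI$ and $\Indiff=\emptyset$, the same conclusion holds for $f^n(T_n(x))$ at all large times, because $T_n(x)\subset K$.

Hence $f^n(T_n(x))$ contains a branch over $\hY$ of bounded order. Compose it with all words of length $j$ in $v,v'$, where $j$ is minimal with $2^j>n\#S$. One of the $2^j$ resulting disjoint branches misses $\bigcup_{i=1}^nf^i(S)$. Pull it back diffeomorphically into $T_n(x)$, and then into $Y$ by the branch attached to $A$. We obtain an interval $W\subset Y$ which is mapped diffeomorphically onto $\hY$ in time $\tau=n+O(\log n)$, with intermediate images missing $S$.

The periodic point of $f^\tau$ in $W$ has its orbit in pull-backs of $T$ and of $\hY$ which meet $K$. These lie in $U'$, so the orbit lies in $K$. Hence the intermediate images of $W$ lie in $\hI$, and $w=(W,\tau)$ is a loop.

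We have $|W|\le Ce^{-a}$, so $\ell(w)\ge a-C$. By (K3), Lemma~\ref{tel} applies to $J=T_n(x)$. It gives the upper bounds for $\Phi_w$ and $\Phi_x(n)$. Lemma~\ref{count}(1) now gives the bounds for $a$. Finally, by Proposition~\ref{key}, $T_n(x)$ contains a ball of radius $\exp(-\Theta_n(x)-o(n))$, which proves \eqref{Thetalow}.
\end{proof}

\begin{lemma}\label{growth}
Let $b$ be small. Then each $x\in K$ has infinitely many $b$-inner times or is mapped to a periodic orbit in $\Delta$. If $A$ is accessible, then
\[
\Phi_x(k)\le\cs k+o(k)\qquad\text{for }x\in A\cap K'.
\]
\end{lemma}

\begin{proof}
At a non-inner time $i$, let $e_i$ be the point of $\Delta$ within $b$ of $f^i(x)$. If $i+1$ is also non-inner and $b$ is small, then $e_{i+1}=f(e_i)$. So after at most $\#\Delta$ steps a run of non-inner times follows a periodic orbit $O\subset\Delta$. If the run is infinite, then $f^i(x)=e_i$ for large $i$, since otherwise the interval between these points would lie in cylinders of all orders. This proves the first assertion.

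Given $\e>0$, take $b$ so small that $\log|f'|$ varies by at most $\e$ on the $b$-neighborhood of each periodic point in $\Delta$. By \eqref{rates}, $\Phi_x(i)\le(\cs+\e)i+C$ at inner times $i$ and at $i=0$. Let $k$ belong to a run between two such times $i_0<k<i_1$. If $k\le i_0+\#\Delta+1$, then $\Phi_x(k)\le\Phi_x(i_0)+C$. Otherwise let $\chi(O)$ be the exponent of the orbit that is followed. Then
\begin{align*}
\Phi_x(k)&\le\Phi_x(i_0)+(\chi(O)+\e)(k-i_0)+C,\\
\Phi_x(k)&\le\Phi_x(i_1)-(\chi(O)-\e)(i_1-k)+C .
\end{align*}
Use the first inequality if $\chi(O)\le\cs+2\e$ and the second one otherwise. In all cases $\Phi_x(k)\le(\cs+3\e)k+C$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:main}

\subsection{A covering lemma}

Fix a small $r$. For $x\in K^*$ and $k\ge1$, let $n=n(x,k)$ be the last $r$-good time smaller than $k$, or $0$ if there is none. Let $q=q(x,k)$ be the point of $[\ci,\cs]$ nearest to $\Phi_x(n)/n$ (any point if $n=0$). By Lemmas~\ref{close} and~\ref{count}(1),
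\begin{equation}\label{qn}
\Phi_x(n)=qn+O(1).
\end{equation}

\begin{lemma}\label{cover}
Let $X\subset K^*$, $s\ge0$ and $\gamma>0$. Suppose that for every small $r$ and every $x\in X$ there is a sequence $k\to\infty$ along which
\[
\Theta_k(x)\ge\gamma k\qquad\text{and}\qquad nH(q)\le s\,\Theta_k(x)+o(k).
\]
Then $\dH X\le s$.
\end{lemma}

\begin{proof}
We may assume that $X$ lies in an accessible interval. Fix $\e>0$ and take $r$ as in Lemma~\ref{bad}. Divide $[\ci,\cs]$ into finitely many intervals $Q$, each admitting a number $t$ such that $P(t)+tq\le H_Q+\e$ on $Q$, where $H_Q:=\inf_QH$.

Fix $k$, $n$ and $Q$, and consider the points $x\in X$ with $n(x,k)=n$ and $q(x,k)\in Q$. By Lemmas~\ref{close} and~\ref{count}(1), they meet at most $Ce^{n(H_Q+\e)}$ cylinders of order $n$. By Lemma~\ref{bad}, they meet at most $Ck\,e^{nH_Q+\e k}$ cylinders of order $k$.

Put $s':=s+4\e/\gamma$. For large $k$ in the sequence attached to $x$, inequality \eqref{bdry} shows that $x$ lies within $\exp(-(nH_Q+2\e k)/s')$ of an endpoint of $Z_k(x)$. For fixed $k$, the sum of the $s'$-th powers of these radii, over all $n$, $Q$ and cylinders, is at most $Ck^2e^{-\e k}$. This is summable in $k$, so $\dH X\le s'$.
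\end{proof}

\subsection{Upper bound}

We consider only points $x\in K^*$, write $\Phi=\Phi_x$, and pass to subsequences freely.

\smallskip\noindent\textbf{1. Positive upper exponent.}
Let $\uc(x)=\beta>0$ with $\beta\in[\ci,\cs]$. Choose $k$ with $\Phi(k)/k\to\beta$, $n/k\to\theta$ and $q\to q_*$. Then $\Theta_k(x)\ge\beta k-o(k)$. We claim that $\theta H(q_*)\le H(\beta)$.

This is clear if $\theta=0$. Otherwise $q_*\le\beta$. By Lemma~\ref{acc}(3) and Lemma~\ref{growth} applied to $f^n(x)$, we have $\beta\le\theta q_*+(1-\theta)\cs$. So $\beta=\theta q_*+(1-\theta)\sigma$ for some $\sigma\in[\beta,\cs]$, and the claim follows because $H$ is concave and non-negative. Lemma~\ref{cover} gives
\begin{equation}\label{Fbeta}
\dH\{\uc=\beta\}\le F(\beta).
\end{equation}

We always have $nH(q)\le t_0\,qn\le t_0\Theta_k(x)+O(1)$. Applying Lemma~\ref{cover} to the sets $\{\uc>1/i\}$, we also get
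\begin{equation}\label{t0}
\dH\{\uc>0\}\le t_0 .
\end{equation}

\smallskip\noindent\textbf{2. The bound by $G$.}
Let $\ci>0$ and $x\in\cL(\alpha,\beta)$. We apply Lemma~\ref{cover} with $s=G(\alpha,\beta)$ and $\gamma=\ci/2$. If $x$ has only finitely many $r$-good times, then $n$ is bounded and the sequence from Step 1 can be used.

Otherwise choose $j\to\infty$ with $\Phi(j)/j\to\alpha$, and let $k$ be the first $r$-good time with $k\ge j$. Then $n<j\le k$ and $\Theta_k(x)\ge\Phi(k)-C\ge\ci k-C$. It suffices to show that
\begin{equation}\label{goal}
nH(q)\le G(\alpha,\beta)\,\Phi(k)+o(k).
\end{equation}
This is trivial if $n/k\to0$. So assume $k=O(n)$ and $q\to q_*$. Then $q_*\in[\alpha,\beta]$.

If $k-n$ is bounded, then $\Phi(i)=\Phi(n)+O(1)$ for $n\le i\le k$, because $k-n$ is an $r$-good time for $f^n(x)$. Hence $q_*=\alpha$, and \eqref{goal} follows from $\kappa(\alpha)=0$.

If $k-n\to\infty$, then Lemmas~\ref{acc}(3) and~\ref{close} close the orbit segment from time $n$ to time $k$ to a loop $w$. On $[n,k]$ we have $\alpha i-o(n)\le\Phi(i)\le\beta i+o(n)$, and $\Phi(j)=\alpha j+o(n)$. Therefore
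\[
D_\alpha(w)=(q_*-\alpha)n+o(n),\qquad E_\beta(w)\le(\beta-q_*)n+o(n).
\]
This is \eqref{adm} with $N=n$. So $\liminf\Phi(k)/n\ge q_*+\kappa(q_*)$, which proves \eqref{goal}. Thus $\dH\cL(\alpha,\beta)\le G(\alpha,\beta)$.

\smallskip\noindent\textbf{3. Negative lower exponent.}
Let $\lc(x)\le\alpha<0$ and $\uc(x)\le\beta$. Choose $k$ with $\Phi(k)\le\alpha k+o(k)$. Apply \eqref{keyineq} to $f^n(x)$, and note that $\Theta_{k-n}(f^n(x))\le\Theta_k(x)-\Phi(n)$. With \eqref{qn} this gives
\[
(\bd-1)\,\Theta_k(x)\ge\bd\,qn+|\alpha|k-o(k)\ge(\bd q-\alpha)n-o(k).
\]
For $\bd=1$ the first inequality is impossible. For $\bd>1$, either $n$ is bounded or $\limsup q\le\beta$. So Lemma~\ref{cover} applies with $s=G_\bd(\alpha,\beta)$ and proves \eqref{neg}. Since $H(q)\le t_0q$, it follows that
\begin{equation}\label{negall}
\dH\{\lc<0\}\le(1-1/\bd)\,t_0 .
\end{equation}

\smallskip\noindent\textbf{4. Exponents outside $[\ci,\cs]$.}
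By Lemma~\ref{growth}, $\uc\le\cs$ on $K^*$. By Step 3, $\dH\{\uc<0\}=0$. Suppose that $\ci>0$ and $\uc(x)<\ci$. By \eqref{qn}, $x$ has only finitely many $r$-good times. By Lemma~\ref{growth}, it has infinitely many inner times, and \eqref{Thetalow} holds at them. Lemma~\ref{cover} with $s=0$ proves the last assertion of Theorem~\ref{T1}.

\subsection{Lower bound}

We use the block construction of \cite{GR,GPR1}. Into it we insert single long loops, as in shrinking target problems \cite{HV,Ji}.

\begin{lemma}\label{moran}
For $j\ge1$ let $\cF_j$ be a nonempty family of loops of a common order $\tau_j$, where $\tau_j\to\infty$. Put $\ell_j:=C_0+\max_{\cF_j}\ell$. The points $x=\bigcap_jg_{w_1}\circ\dots\circ g_{w_j}(\overline Y)$ with $w_j\in\cF_j$ form a set $X\subset K$ such that
\[
\dH X\ge\liminf_{j\to\infty}\frac{\sum_{i\le j}\log\#\cF_i}{\sum_{i\le j+1}\ell_i}.
\]
For $0\le k\le\tau_{j+1}$ we have
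\[
\Phi_x(\tau_1+\dots+\tau_j+k)=\ell(w_1)+\dots+\ell(w_j)+\Phi_{w_{j+1}}(k)+O(j).
\]
\end{lemma}

\begin{proof}
The last formula follows from \eqref{C0}. By bounded distortion, the ball about $x$ of radius $\rho_j:=C^{-1}\exp(-\sum_{i\le j}\ell_i)$ lies in the cylinder of the loop $w_1\cdots w_j$. So the uniform product measure gives this ball mass at most $\prod_{i\le j}(\#\cF_i)^{-1}$. Apply the mass distribution principle, considering radii between $\rho_{j+1}$ and $\rho_j$.
\end{proof}

\begin{proposition}\label{lower}
Let $\alpha\le q\le\beta$ with $q,\beta\in[\ci,\cs]$. If $q=\alpha$, then
\[
\dH\cL(\alpha,\beta)\ge\min\{F(\beta),F(\alpha)\}.
\]
If $q>\max\{\alpha,0\}$ and \eqref{adm} holds for loops $u_j$ with $\ell(u_j)/N_j\to\kappa'<\infty$, then
\[
\dH\cL(\alpha,\beta)\ge\min\Big\{F(\beta),\frac{H(q)}{q+\kappa'}\Big\}.
\]
If only the first condition in \eqref{adm} holds, then $\dH\{\lc=\alpha\}\ge H(q)/(q+\kappa')$.
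\end{proposition}

\begin{proof}
Take positive numbers $\beta_i\to\beta$ and $q_i\to q$ in $[\ci,\cs]$. By Lemma~\ref{count}(2) there is a family $\mathcal B_i$ of loops with positive expansion and of a common order $\tau\ge i$ such that
\[
|\ell(w)/\tau-\beta_i|\le1/i\ \text{ on }\mathcal B_i,\qquad
\log\#\mathcal B_i\ge(F(\beta_i)-1/i)\big(C_0+\max_{\mathcal B_i}\ell\big).
\]
Let $\mathcal Q_i$ be an analogous family for $q_i$.

We build the sequence $(\cF_j)$ in stages. Stage $i$ consists of a block of copies of $\mathcal B_i$, then a block of copies of $\mathcal Q_i$, and then, if $q>\alpha$, one family $\{u_{j(i)}\}$. Each block is made so long that it exceeds all that precedes it by a factor $i$, both in total order and in total expansion. It should exceed by the same factor the order and the number $C_0+\max_k|\Phi_w(k)|$ of each loop $w$ in $\mathcal Q_i\cup\mathcal B_{i+1}$. If $q>\alpha$, we take $j(i)$ large and adjust the second block so that it ends at a time $N=N_{j(i)}(1+o(1))$.

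Let $x\in X$. At the ends of the two blocks, $\Phi_x(n)/n$ tends to $\beta$ and to $q$, respectively. By \eqref{adm}, during the loop $u_{j(i)}$ this average stays in $[\alpha-o(1),\beta+o(1)]$ and comes within $o(1)$ of $\alpha$. During the blocks it moves towards $\beta$ or $q$, up to an error $o(1)$. Hence $X\subset\cL(\alpha,\beta)$.

Consider the quotient in Lemma~\ref{moran}. At the end of the loop $u_{j(i)}$ it is at least $H(q)/(q+\kappa')-o(1)$. Every other loop is negligible compared with its past. It adds to the numerator and the denominator two numbers whose ratio is at least $F(\beta)-o(1)$ or $F(q)-o(1)$. Since $F(q)\ge H(q)/(q+\kappa')$, the first two assertions follow. For the third, take $\mathcal B_i=\mathcal Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Item (1) follows from \eqref{Fbeta}, Step 2 and Proposition~\ref{lower}.

Let $\ci=0$. Then $F$ is non-increasing, so item (2) follows from \eqref{Fbeta} and Proposition~\ref{lower} with $q=\alpha$. The same proposition gives $\dH\cL(0)\ge t_0$. On the other hand, $K\setminus\cL(0)\subset\{\uc>0\}\cup\{\lc<0\}$ has dimension at most $t_0$, by \eqref{t0} and \eqref{negall}. This proves item (3). The last assertion was proved in Step 4.
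\end{proof}

\section{The cost of passing near a critical point}\label{s:crit}

In Subsections~\ref{ss:critloops} and~\ref{ss:regular} we assume $\ci>0$.

\subsection{Loops passing near a critical point}\label{ss:critloops}

\begin{lemma}\label{critloop}
For each $c\in\Crit$ there are an integer $m$ and a sequence of loops $w$, with associated numbers $a\to\infty$, such that
\[
|f^m(p_w)-c|\le Ce^{-a},\qquad\ell(w)=a+o(a),\qquad\max_{k\le\tau(w)}\Phi_w(k)\le a+o(a).
\]
\end{lemma}

\begin{proof}
By (K2), some $y\in Y\cap K$ is mapped to $c$ by an iterate of $f$. Fix a small $b$. If $y$ has infinitely many $b$-inner times, apply Lemma~\ref{across} to $x=y$ at these times.

Otherwise $y$ is mapped to a periodic orbit in $\Delta$, by Lemma~\ref{growth}. Let $x\in K'$ tend to $y$, and let $n$ be the first inner time of $x$ after $y$ has reached this orbit. Then $n\to\infty$. The map $f^n$ sends the interval between $y$ and $x$ monotonically onto an interval of length at most $Cb<r_1$, with no indifferent point in its interior. Hence $y\in\overline{T_n(x)}$, and we apply Lemma~\ref{across} to $x$.

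In both cases $a\ge\ci n-o(n)$, so the errors are $o(a)$.
\end{proof}

Put $d=d(c)$. These loops satisfy $\Phi_w(m+1)\le-(d-1)a+C$. Hence
\begin{equation}\label{drop}
D_\alpha(w)\ge(d-1)a-C .
\end{equation}
Suppose that they also satisfy $E_\beta(w)\le\Gamma a+o(a)$. For $\beta\ge0$ this is always true with $\Gamma=1$. Taking $N=D_\alpha(w)/(q-\alpha)$ in \eqref{adm}, we obtain
\begin{equation}\label{kappaup}
\kappa(q)\le\frac{q-\alpha}{d-1}\qquad\text{whenever }0\le\Gamma(q-\alpha)\le(d-1)(\beta-q),\ q\ge\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
The upper bounds are \eqref{neg} and \eqref{negall}. If $\ci>0$ and $\Crit=\{c\}$, then Lemma~\ref{critloop}, \eqref{drop} and the last assertion of Proposition~\ref{lower} give $\dH\{\lc=\alpha\}\ge G_d(\alpha,\infty)$. This number tends to $(1-1/d)t_0$ as $\alpha\nearrow0$.
\end{proof}

\subsection{Lyapunov regular critical values}\label{ss:regular}

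We first isolate a consequence of concavity. Let $q\in[\ci,\cs]$ with $q>\alpha$. Let $(w,N)$ run through a sequence satisfying \eqref{adm} with $\ell(w)/N\to\kappa'<\infty$. Then $\tau(w)=O(N)$.

Write $\Phi=\Phi_w$ and $z=p_w$. The symbols $\approx$ and $\gtrsim$ denote relations up to $o(N)$. We pass to subsequences so that all quantities considered, divided by $N$, converge. By \eqref{bdry},
\begin{equation}\label{ellTheta}
\ell(w)\gtrsim\Theta_k(z)\gtrsim\Phi(k)\qquad\text{for }1\le k\le\tau(w).
\end{equation}

Suppose that a time $j\le\tau(w)$ satisfies $\Phi(j)\gtrsim\ci j$. By Lemma~\ref{growth}, also $\cs j\gtrsim\Phi(j)$. As $H$ is concave and non-negative,
\begin{equation}\label{wait}
(N+j)H(q')\gtrsim NH(q),\qquad\text{where }q':=\lim\frac{qN+\Phi(j)}{N+j}\in[\ci,\cs].
\end{equation}
Consider the following property.
\begin{itemize}
\item[($*$)] Some $k\le\tau(w)$ satisfies $\alpha k-\Phi(k)\approx D_\alpha(w)$ and $\Phi(k)\gtrsim\ci k$.
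\end{itemize}
If ($*$) holds, then \eqref{wait} applies with $j=k$ and $q'=\alpha$. Together with \eqref{ellTheta} this gives
\begin{equation}\label{star}
\alpha\in[\ci,\cs]\qquad\text{and}\qquad\frac{H(q)}{q+\kappa'}\le F(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
\textbf{1. Binding.}
This step is the binding period argument of \cite{BC}. Let $c\in\Crit$ and $d=d(c)$. Since $\chi_c$ exists and is finite, the points $f^i(c)$, $1\le i\le n$, are at distance at least $e^{-o(n)}$ from $\Crit$.

Fix $\e>0$. Let $n$ be large and let $|y-c|^d\le\exp(-(\max\{\chi_c,0\}+\e)n)$. We claim that for $1\le i\le n$
\begin{equation}\label{bind}
|f^i([c,y])|\le e^{-\e n/2},\qquad\Phi_y(i)=(d-1)\log|y-c|+\chi_ci+o(n).
\end{equation}
Indeed, if the first inequality holds up to time $i$, then $f$ has distortion $1+O(e^{-\e n/3})$ on each of the intervals $f^j([c,y])$, $1\le j\le i$. So $f^i$ has bounded distortion on $f([c,y])$, and both statements follow at time $i+1$.

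Apply \eqref{rates} to a preimage of $c$ in $Y$, and compare it with the first inequality in \eqref{bind}. This gives $\max\{\chi_c,0\}+\e\ge d\ci$. Hence $\chi_c\ge d\ci$.

\smallskip\noindent\textbf{2. Lower bound for $G$.}
By \eqref{bind}, with $\e\to0$, the loops of Lemma~\ref{critloop} satisfy
\[
\Phi_w(k)\le\min\{\chi_ck-(d-1)a,\ a\}+o(a)\qquad\text{for }m<k\le\tau(w).
\]
So $E_\beta(w)\le\Gamma_ca+o(a)$. The condition in \eqref{kappaup} with $\Gamma=\Gamma_c$ means $\alpha\le q\le q_c$. Therefore $G(\alpha,\beta)\ge G_{d(c)}(\alpha,q_c)$.

\smallskip\noindent\textbf{3. Upper bound for $G$.}
Take $q$ and $(w,N)$ as at the beginning of this subsection. If $\alpha\ge\ci$, then $F(\alpha)\le G_{d(c)}(\alpha,q_c)$ for every $c$. This covers the term $q=\alpha$ in $G$ and, by \eqref{star}, the case ($*$). So assume that ($*$) fails along every subsequence.

Let $k$ realize $D_\alpha(w)$. Choose $j<k$ with $\Theta_k(z)=\Phi(j)+a$, where $a=a(f^j(z))$. By \eqref{Thetalow}, $\Phi(j)+a\gtrsim\ci k$.

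No time $j'\in[j,k]$ can satisfy $\Phi(j')\approx\Phi(j)+a$. Otherwise $\Theta_{k-j'}(f^{j'}(z))\approx0$ or $j'=k$. Then \eqref{keyineq} would give $\Phi(k)\gtrsim\Phi(j')\gtrsim\ci k$, which is ($*$). Taking $j'=j$ shows that $a$ is comparable to $N$. Let $c$ be the critical point nearest to $f^j(z)$, and let $d=d(c)$.

By \eqref{bind} there is a time $j_1\approx j+da/\chi_c$ such that
\begin{equation}\label{affine}
\Phi(i)\approx\Phi(j)-(d-1)a+\chi_c(i-j)\qquad\text{for }j<i\le j_1,
\end{equation}
and such that the images of $[c,f^j(z)]$ are shorter than $r_0$ at these times. None of these times is $r_0$-good for $z$, so $j_1<\tau(w)$. Also $\Phi(j_1)\approx\Phi(j)+a$, and therefore $k<j_1$.

The critical values of $f^j$ are at distance at least $e^{-o(N)}$ from $c$, hence from $f^j(z)$. By bounded distortion, $|T_j(z)|\ge e^{-\Phi(j)-o(N)}$. So \eqref{rates} gives $\Phi(j)\gtrsim\ci j$. Since $\chi_c\ge d\ci$, we also get $\Phi(j_1)\gtrsim\ci j_1$.

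By \eqref{affine}, the function $\alpha i-\Phi(i)$ is affine on $(j,j_1]$ up to $o(N)$. Its maximum $D_\alpha(w)$ is thus attained, up to $o(N)$, at $j+1$ or at $j_1$. The second possibility is ($*$). So, with $q'$ as in \eqref{wait},
\[
(q'-\alpha)(N+j)\approx(d-1)a .
\]
The bound on $E_\beta(w)$, used at the times $j$ and $j_1$, gives $(\beta-q')(N+j)\gtrsim\Gamma_ca$. Hence $\alpha\le q'\le q_c$.

Finally, \eqref{ellTheta} gives $qN+\ell(w)\gtrsim q'(N+j)+a$. With \eqref{wait} we conclude that
\[
\frac{H(q)}{q+\kappa'}\le\frac{H(q')}{q'+(q'-\alpha)/(d-1)}\le G_{d}(\alpha,q_c).
\]
Thus $G(\alpha,\beta)=\max_cG_{d(c)}(\alpha,q_c)$, and Theorem~\ref{T1} applies.
\end{proof}

\subsection{When the pressure determines the spectrum}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\ci=0$, the equality is Theorem~\ref{T1}(2). So let $\ci>0$. Since $f$ is non-exceptional, $\ci$ and $\cs$ are the extreme exponents of all invariant measures on $K$.

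Suppose that $\Crit=\emptyset$. Then $\log|f'|$ is continuous, so $\Phi_x(k)\ge\ci k-o(k)$ on $K$. Hence ($*$) always holds, and \eqref{star} gives $G(\alpha,\beta)=F(\alpha)$. The equality follows from Theorem~\ref{T1}(1).

Suppose now that there is a critical point, of order $d$. By upper semicontinuity of $\log|f'|$, we have $\Phi_x(k)\le\cs k+o(k)$ on $K$. So the loops of Lemma~\ref{critloop} satisfy
\[
\ci\tau(w)-o(a)\le a\le\cs\tau(w)-(d-1)a+o(a).
\]
Therefore $\cs\ge d\ci>\ci$.

Put $\alpha:=\ci$. We claim that either $H(\alpha)=0$ or the right derivative of $H$ at $\alpha$ is infinite. Otherwise $P(t)=H(\alpha)-t\alpha>-t\ci$ for all large $t$.

All periodic orbits in $K$ are hyperbolic repelling, because $\ci>0$. For such $C^3$ maps, \cite[Theorem A]{PRL} states that $P$ is real analytic on the interval $(t_-,t_+)$ where $P(t)>\max\{-t\ci,-t\cs\}$. Here $t_+=\infty$. For non-exceptional maps $t_-=-\infty$ by \cite[\S2.2]{GPR}; see also \cite{Zh}. So $P$ would be affine on $\R$, contrary to $\cs>\ci$. This proves the claim.

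In both cases of the claim, every $q>\alpha$ sufficiently close to $\alpha$ satisfies
\[
F(q)\ge\frac{(d-1)H(q)}{dq-\alpha}>F(\alpha).
\]
Let $\beta$ be such a number. Take $q\in(\alpha,\beta)$ with $q-\alpha\le(d-1)(\beta-q)$. By \eqref{kappaup} with $\Gamma=1$, we have $G(\alpha,\beta)>F(\alpha)$. Theorem~\ref{T1}(1) now yields
\[
\dH\cL(\alpha,\beta)>F(\alpha)=\min\{F(\alpha),F(\beta)\}.\qedhere
\]
\end{proof}

\end{document}
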